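# An exact space-like kernel for the hadronic corrections to the muon g−2 with two dressed photon lines

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The space-like evaluation of the hadronic vacuum polarization contribution to the muon g−2 is extended to all diagrams in which two dressed photons are attached to the muon. Their kernel is derived for arbitrary virtualities and with the full dependence on the muon mass. It reduces to single integrals of elementary functions. The next-to-next-to-leading order classes (6b) and (6c), which so far relied on kernels fitted to asymptotic expansions, thereby acquire exact space-like representations. Three limits of the kernel are obtained in closed form and compared with known results.

**Contents**

1. Introduction to the space-like approach beyond leading order
2. Summaries of the calculations
3. List of the NNLO classes and their kernels

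## 1 Introduction to the space-like approach beyond leading order

Hadronic vacuum polarization (HVP) limits the precision of the Standard Model prediction for the muon anomaly $a_\mu$. It was proposed in Refs. [1,2] to obtain its leading order (LO) contribution from scattering measurements of the effective coupling at space-like momenta, a programme now pursued by MUonE [3]. In units $m_\mu=1$, used throughout, the underlying formula [4] is

$$a_\mu^{\rm HLO}=\frac\alpha\pi\int_0^\infty dQ^2\,f(Q^2)\,\Delta\alpha_h(-Q^2),\qquad f=\frac{u^3}{1-u^2},\qquad Q^2=\frac{(1-u)^2}{u},\quad 0<u<1. \tag{1}$$

The exact next-to-leading order (NLO) kernel was extracted in Refs. [5,6] from the time-like result of Ref. [7]. It is now used in lattice QCD [8,9].

At next-to-next-to-leading order (NNLO), insertions can sit on two different photon lines. The time-like kernels for these diagrams were computed as asymptotic expansions [10]. Balzani, Laporta and Passera [5] converted them into approximate space-like kernels. For two hadronic insertions, their class (6c2), they matched three parameters to the leading terms. Lepton loops on both lines have been integrated numerically with Feynman parameters [11]. We are not aware of an exact space-like kernel for any of these cases.

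Consider the six two-loop vertex diagrams without closed fermion loops, and multiply each photon propagator by a function $D(Q^2)$. We show that their renormalized sum is

$$a_\mu^{[2]}=\Big(\frac\alpha\pi\Big)^2\int_0^\infty dQ_1^2\int_0^\infty dQ_2^2\;\kappa(Q_1^2,Q_2^2)\,D(Q_1^2)\,D(Q_2^2), \tag{2}$$

and we determine $\kappa$. Here $D$ is a superposition of terms $Q^2/(Q^2+s)$ that is $O(Q^2)$ at the origin and grows at most like a power of $\ln Q^2$. Vacuum polarization functions and their products are of this kind. Two different insertions are covered by bilinearity, and a bare photon is the limit $s\to0$.

The derivation combines established tools: the mass operator in a constant field [12], the second-order formalism for fermions [13], the simplifications of self-dual backgrounds [14], and hyperspherical integration [15]. All results are analytic, and no numerical evaluation is reported. Diagrams with three photons attached to the muon are not treated.

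## 2 Summaries of the calculations

### 2.1 The exact kernel for two photon lines

Write four-vectors as $v=(v_0,\mathbf v)$, with the complex bilinear product $u\cdot v=u_0v_0+\mathbf u\cdot\mathbf v$. The muon momentum is $p=(1,\mathbf 0)$. The photon momenta are $q_j=iQ_j\omega_j$, where $\omega_1,\omega_2$ are real unit four-vectors. The normalized average over their directions is denoted by $\langle\cdot\rangle$. With $q_3=q_1+q_2$, define

$$k_j=p+q_j,\quad x_j=q_j^2,\quad t_j=p\cdot q_j,\quad z=q_1\cdot q_2,\quad d_j=k_j^2-1=x_j+2t_j,\quad G_j=1/d_j,$$

$$N(u,v)=4u_0v_0-u\cdot v,\qquad N_j=N(q_j,k_j)=3t_j+4t_j^2-x_j,$$

$$\mathbf n=\mathbf q_1\times\mathbf q_2,\qquad \mathbf w=t_2\mathbf q_1-t_1\mathbf q_2-\mathbf n,\qquad \tilde{\mathbf w}=\mathbf w+2\mathbf n. \tag{3}$$

We also need three algebraic functions of $y=k_1^2$. With $\xi=y-1+x_2$ and the principal square root,

$$g(y)=\frac{2}{\xi\big(1+\sqrt{1-4yx_2/\xi^2}\big)},\qquad h(y)=-\tfrac12x_2\,g^2,\qquad \sigma(y)=2+2(y+1+x_2)\,g. \tag{4}$$

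Primes on them denote $d/dy$. A subscript $j$ means that $x_2$ is replaced by $x_j$ and that $y=1$. In terms of $u_j=u(Q_j^2)$ from Eq. (1),

$$g_j=-\frac{u_j}{1-u_j},\qquad g_j'=-\frac{u_j^3}{(1-u_j)^2(1+u_j)},\qquad h_j=\frac{u_j}2,\qquad h_j'=f(Q_j^2).$$

The main result is

$$\boxed{\;\kappa=-\frac1{192}\big(\mathcal T_{12}+\mathcal T_{21}\big),\qquad \mathcal T_{12}=\langle T_X+T_R+T_Y+T_M+T_Z\rangle\;} \tag{5}$$

where $\mathcal T_{21}$ is $\mathcal T_{12}$ with $Q_1\leftrightarrow Q_2$, and

$$\begin{aligned}T_X=-16\,G_1G_2G_3\Big\{&\mathbf W\cdot\big[(\mathbf q_2-\tilde{\mathbf w})G_1G_3-(\mathbf q_1+\tilde{\mathbf w})G_2G_3+(\mathbf q_2-\mathbf q_1-\tilde{\mathbf w})G_1G_2\big]\\&+G_1U_1+G_2U_2+G_3U_3+N(q_1,q_2)-3t_3\Big\},\end{aligned} \tag{6}$$

$$T_R=8N_1\frac{d}{dy}\frac{\sigma(y)-\sigma(1)}{(y-1)^2}+96\,G_1^2(1+t_1)\,y\,h'(y), \tag{7}$$

$$T_Y=16\,G_1\big[(g'+G_1g)N_1+h'N(k_1,k_1)-6G_1h\,(1+t_1)\big], \tag{8}$$

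$$T_M=-24\big[g_1h_2'+2h_1g_2'+(1\leftrightarrow2)\big],\qquad T_Z=24\,h_1'\,\sigma'(1). \tag{9}$$

The polynomials in Eq. (6) are

$$\begin{aligned}\mathbf W&=(d_1+d_2+d_3)\,\mathbf w+2(d_2\mathbf q_1-d_1\mathbf q_2)-6\mathbf n,\\U_2&=(2+2t_2+x_1)N_2+z(4+10t_2+8t_2^2)+2t_1(t_2-2x_2-4t_2x_2),\\U_3&=2(1+t_3+z)N_3+4\,\mathbf q_1\cdot\mathbf q_2+6t_3z-8t_1t_2t_3+2(t_2x_1+t_1x_2),\end{aligned} \tag{10}$$

and $U_1$ is $U_2$ with $1\leftrightarrow2$. The terms $T_X$ and $T_M$ are symmetric in the two photons.

### 2.2 The anomaly in an anti-self-dual background

Regard four-vectors as complex quaternions, with basis $e_\mu=(1,I_1,I_2,I_3)$ and conjugate $\bar v=v_0-\mathbf v$. Let sc and vec denote the scalar and vector parts. For the kinetic momentum $\Pi$, the Dirac operator has off-diagonal blocks $\Pi$ and $\bar\Pi$. In any electromagnetic field, one chirality-diagonal block of the propagator is therefore exactly

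$$m_0(\Pi\bar\Pi-m_0^2)^{-1},$$

where $m_0$ is the bare mass.

Add a constant background and work to first order in it. After removal of the Schwinger phase, operator products become star products of functions of $p$. By linearity we may take the background anti-self-dual and describe it by a pure quaternion $\phi$:

$$X\star Y=XY+[\partial X,\partial Y],\qquad [u,v]\equiv u\cdot(v\phi)=-\phi\cdot{\rm vec}(\bar uv). \tag{11}$$

Since $\sum_\mu e_\mu\phi\bar e_\mu=0$, we have $\Pi\star\bar\Pi=p^2$ and $\bar\Pi\star\Pi=p^2-4\phi$. The chosen block has no tree-level spin coupling to the background. All its dependence on $\phi$ comes from Eq. (11).

By covariance, the inverse of this block after integration over the photons is proportional to

$$p^2-m_0^2+\Sigma_0(p^2)+\Sigma_1(p^2)\,p\phi\bar p .$$

Its $O(\phi)$ double pole is fixed by the on-shell vertex, because vertex terms that vanish on shell cancel one of the two poles. We may thus compare it with the Dirac–Pauli equation for an anomaly $a$. That equation has mass terms $1$ and $1+2a\phi$ in the two blocks. Eliminating the second block gives $p^2-1-2a\,p\phi\bar p$. Hence

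$$a=-\frac{\Sigma_1(1)}{2\,[1+\Sigma_0'(1)]},\qquad m_0^2=1+\Sigma_0(1). \tag{12}$$

The Feynman rules follow by expanding $\Pi\bar\Pi$ in the photon field.

- The propagator is $G=1/(k^2-1)$.
- The vertex for $k\to k+q$ is $(2k+q)_\mu+S_\mu(q)$, with $S_\mu(q)={\rm vec}(q\bar e_\mu)$. For the reverse transition $S_\mu$ changes sign.
- The seagull vertex is $2\delta_{\mu\nu}$. Its self-contraction is a constant absorbed in $m_0$.
- Each photon gives $-\delta_{\mu\nu}\int d\nu\,\langle\cdot\rangle$, with $d\nu=\frac{\alpha}{4\pi}D(Q^2)\,dQ^2$.

The last rule uses the Wick rotation, which we perform with massive, Pauli–Villars regulated photons. Rotate all loop energies together, $E\to e^{i\vartheta}E$. For $0<\vartheta\le\pi/2$, a muon denominator $(1+e^{i\vartheta}E)^2-1-|\vec q\,|^2$ vanishes only at $E=\vec q=0$. Each propagator occurs at most squared, or cubed with a factor $N_1$. Counting $E\sim|\vec q\,|^2$ shows that these singularities are integrable, separately and jointly. The rotation is therefore allowed on shell.

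The $O(\phi)$ part of a chain of vertices and propagators is a sum over pairs of its factors:

1. A propagator $G_i$ to the left of $G_j$ gives an extra factor $4G_iG_j[k_i,k_j]$.
2. A vertex paired with $G_j$ is replaced by $\pm4G_j(k_j\phi)_\mu$. The upper sign applies if $G_j$ stands to its left.
3. Two vertices are replaced by $4[e_\mu,e_\nu]$.

The vector part of the result is a linear map of $\phi$. Its averaged trace, denoted tr, equals $3\Sigma_1(1)$.

Put $\mathbf L(q,k)=q_0\mathbf k+k_0\mathbf q$. The following identities come directly from quaternion multiplication, with repeated indices summed:

$$\begin{gathered}S(q)\cdot v={\rm vec}(q\bar v),\qquad S_\mu(q)\otimes S_\mu(q)=q^2I_a\otimes I_a,\qquad I_aOI_a=-3\,{\rm sc}\,O+{\rm vec}\,O,\\{\rm vec}\big(S(q)\cdot S(q')\big)=-2\,{\rm vec}(q\bar q'),\qquad {\rm tr\,vec}[S(q),S(q')]=2N(q,q'),\\{\rm tr\,vec}(q\phi\bar k)=N(q,k),\qquad {\rm tr}\big({\rm vec}(q\phi\bar k)\times\mathbf v\big)=2\,\mathbf v\cdot\mathbf L(q,k),\\{\rm vec}(\bar ke_\mu)\cdot{\rm vec}(e_\mu\bar v)=N(k,v).\end{gathered} \tag{13}$$

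The averages over $\omega_2$ at fixed $k_1$ are

$$\langle G_3\rangle=g,\quad\langle G_3q_2\rangle=hk_1,\quad\langle G_3^2k_3\rangle=-g'k_1,\quad\langle G_3^2\,q_2^\mu k_3^\nu\rangle=-\tfrac12h\delta^{\mu\nu}-h'k_1^\mu k_1^\nu. \tag{14}$$

The first is the standard hyperspherical average. The second follows from $2q_2\cdot k_1=d_3-\xi$ and $yx_2g^2-\xi g+1=0$. The others are their derivatives with respect to $k_1$.

For a function $F(k^2)$ between the two vertices of one photon, rule 2 gives $-8F'\,{\rm vec}(q\phi\bar k)$. The one-loop self-energy is therefore

$$\Sigma^{(1)}(k)=\int d\nu\,\big[\sigma(k^2)-8h'(k^2)\,k\phi\bar k\big]. \tag{15}$$

Eq. (12) now gives the one-photon kernel $h'(1)=f$. This reproduces Eq. (1) and confirms the normalization.

At two loops, Eq. (12) gives $-\frac16\int d\nu_1d\nu_2\langle T\rangle$, where $T$ is the integrand of ${\rm tr}[\Sigma^{(2)}-\Sigma^{(1)}\Sigma_0^{(1)\prime}]$. Symmetrizing in the two photons yields the factor $-1/192$ in Eq. (5). The term with $\Sigma_0^{(1)\prime}$ is $T_Z$.

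The two-loop self-energy consists of the rainbow and crossed diagrams, with a minus sign, and of three diagrams with one seagull, with a plus sign. The diagram with two seagulls has no spin dependence.

### 2.3 Rainbow and seagull diagrams

Insert Eq. (15), with $\sigma(1)$ subtracted, in the line $k_1$. Its scalar part is the case $F=-(\sigma(y)-\sigma(1))/(y-1)^2$ of the one-loop rule. It gives the first term of Eq. (7).

For the spin part, the outer vertices map a pure quaternion $\mathbf o$ to $4(1+t_1)\mathbf o+4\,\mathbf o\times\mathbf q_1$. With $\mathbf o=k_1\phi\bar k_1$, the trace is

$$4(1+t_1)N(k_1,k_1)+8\,\mathbf q_1\cdot\mathbf L(k_1,k_1)=12(1+t_1)\,y .$$

Multiplication by $8h'G_1^2$ gives the second term.

For the remaining diagrams we name four vertices:

$$\begin{aligned}\mathsf A&=P_A-S(q_2),&P_A&=2p+q_2,&\mathsf B&=P_B-S(q_1),&P_B&=2k_2+q_1,\\\mathsf C&=P_C+S(q_2),&P_C&=2k_1+q_2,&\mathsf E&=P_E+S(q_1),&P_E&=2p+q_1.\end{aligned}$$

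The diagram with the seagull at one end is $2\,G_3\star\mathsf C_\mu\star G_1\star\mathsf E_\mu$. Its mirror image has the same trace, since quaternion conjugation reverses the chain. We have

$${\rm vec}(\mathsf C\cdot\mathsf E)=2(\mathbf q_1+\mathbf q_2+\mathbf w),$$

and rule 3 does not contribute. The two diagrams give

$$16\,G_1G_3\big\{2G_1G_3\,{\rm vec}(\bar k_1k_3)\cdot(\mathbf q_1+\mathbf q_2+\mathbf w)-G_3N_3+G_1N(q_1-q_2,k_1)\big\}.$$

By Eqs. (13) and (14), the three terms average to $16G_1$ times

$$-G_1hN(k_1,p-q_1),\qquad g'N_1+h'N(k_1,k_1),\qquad G_1\big[gN_1-hN(k_1,k_1)\big].$$

Their sum is Eq. (8).

The diagram with the seagull in the middle is $2\,\mathsf A_\mu\star G_2\star G_1\star\mathsf E_\mu$, with ${\rm vec}(\mathsf A\cdot\mathsf E)=2(\mathbf q_1-\mathbf q_2)$. Its trace is

$$8\,G_1G_2\big\{-2G_1G_2\,{\rm vec}(\bar k_2k_1)\cdot(\mathbf q_1-\mathbf q_2)+G_1N(q_3,k_1)+G_2N(q_3,k_2)\big\}.$$

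The two averages factorize. The first term gives $-24h_1g_2'+(1\leftrightarrow2)$. The other two give $-24(g_1h_2'+h_1g_2')+(1\leftrightarrow2)$. Their sum is $T_M$.

### 2.4 The crossed diagram

This diagram is

$$-\mathsf A_\nu\star G_2\star\mathsf B_\mu\star G_3\star\mathsf C_\nu\star G_1\star\mathsf E_\mu .$$

With $\chi=4+4t_3+2z$, the two contractions are

$$\begin{aligned}\mathsf A_\nu\otimes\mathsf C_\nu&=\chi+x_2+2(1\otimes\mathbf q_2)-2\big((\mathbf q_2-\mathbf w)\otimes1\big)-x_2I_a\otimes I_a,\\\mathsf B_\mu\otimes\mathsf E_\mu&=\chi+x_1+2\big(1\otimes(\mathbf q_1+\mathbf w)\big)-2(\mathbf q_1\otimes1)-x_1I_a\otimes I_a.\end{aligned}$$

Multiplying in the order $\mathsf{ABCE}$ gives

$${\rm vec}(\mathsf{ABCE})=4(\chi+2x_1+2x_2)\mathbf w+8(x_2\mathbf q_1-x_1\mathbf q_2-\mathbf n)=4\mathbf W.$$

Rule 1 requires the brackets

$$[k_3,k_1]=\phi\cdot(\mathbf q_2-\tilde{\mathbf w}),\quad[k_2,k_3]=-\phi\cdot(\mathbf q_1+\tilde{\mathbf w}),\quad[k_2,k_1]=\phi\cdot(\mathbf q_2-\mathbf q_1-\tilde{\mathbf w}).$$

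They produce the first line of Eq. (6).

For rule 2, let $\tau_V(k)$ be the trace of the vertex product with the vertex $V$ replaced by $k\phi$. Put $\Omega(u,v)=\mathbf w\cdot{\rm vec}(\bar uv)$. Then Eq. (13) gives

$$\begin{aligned}\tau_A&=-2\Omega(P_C,k)-\chi N(q_2,k)-4(2\mathbf q_1+\mathbf w)\cdot\mathbf L(q_2,k),\\\tau_B&=-2\Omega(P_E,k)-(\chi+4x_2)N(q_1,k)+4\mathbf w\cdot\mathbf L(q_1,k),\\\tau_C&=-2\Omega(P_A,k)+(\chi+4x_1)N(q_2,k)+4\mathbf w\cdot\mathbf L(q_2,k),\\\tau_E&=-2\Omega(P_B,k)+\chi N(q_1,k)+4(2\mathbf q_2-\mathbf w)\cdot\mathbf L(q_1,k).\end{aligned}$$

The position of each propagator in the chain fixes the signs:

$$\begin{aligned}4U_2&=(-\tau_A+\tau_B+\tau_C+\tau_E)(k_2),\\4U_3&=(-\tau_A-\tau_B+\tau_C+\tau_E)(k_3),\\4U_1&=(-\tau_A-\tau_B-\tau_C+\tau_E)(k_1).\end{aligned}$$

These reduce to Eq. (10) on using

$$\mathbf w\cdot\mathbf q_1=t_2x_1-t_1z,\qquad\mathbf w\cdot\mathbf q_2=t_2z-t_1x_2,$$

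$$\mathbf w\cdot\tilde{\mathbf w}=\tfrac12x_1N(q_2,q_2)+\tfrac12x_2N(q_1,q_1)-zN(q_1,q_2).$$

Rule 3 gives $4\big([\mathsf C,\mathsf E]-[\mathsf B,\mathsf C]-[\mathsf A,\mathsf E]+[\mathsf A,\mathsf B]\big)$. Writing $N_{ij}=N(q_i,q_j)$, the four traces are, in this order,

$$6(t_1-t_2)+2N_{11}+2N_{12},\qquad6t_3+2N_{11}+2N_{22},\qquad6t_3,\qquad6(t_2-t_1)+2N_{22}+2N_{12}.$$

The total is $16(N_{12}-3t_3)$, which completes Eq. (6).

### 2.5 Reduction to single integrals

The terms $T_M$ and $T_Z$ are algebraic. The terms $T_R$ and $T_Y$ depend on one angle, $t_1=iQ_1\cos\theta_1$, which is averaged with the weight $\frac2\pi\sin^2\theta_1$.

For $T_X$, fix the angle $\theta$ between $\omega_1$ and $\omega_2$ and average first over the direction of $p$. Since $d_3-d_1-d_2=2z$ is then constant, we can apply

$$G_1G_2G_3=\frac{G_1G_2-G_1G_3-G_2G_3}{2z}$$

repeatedly. This leaves terms $G_a^iG_b^j$, and terms $G_a^i$ times a polynomial. Averaging over the directions orthogonal to $q_a$ turns the latter polynomial into one in $d_a$.

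All remaining poles are generated by derivatives at $\mu_a=\mu_b=0$ of

$$\begin{aligned}\Big\langle\frac1{d_a-\mu_a}\Big\rangle_p&=-\frac{\rho_a}{Q_a},\\\Big\langle\frac1{(d_a-\mu_a)(d_b-\mu_b)}\Big\rangle_p&=\frac1{Q_1Q_2\sin\theta}\arctan\frac{\rho_a\rho_b\sin\theta_{ab}}{1+\rho_a\rho_b\cos\theta_{ab}}.\end{aligned} \tag{16}$$

Here $Q_3^2=-x_3$, and $\theta_{ab}$ is the angle between the Euclidean momenta $a\ne b$. The number $\rho_a\in(0,1)$ solves $(1-\rho_a^2)Q_a=(Q_a^2+\mu_a)\rho_a$.

Eq. (16) is of the type familiar from light-by-light scattering [15]. It follows from the Gegenbauer expansion

$$(d-\mu)^{-1}=-\frac\rho Q\sum_n(i\rho)^nC_n^1(p\cdot\omega)$$

and orthogonality. The poles at $z=0$ cancel in the sum, because $T_X$ has none. Only the integral $\frac2\pi\int_0^\pi\sin^2\theta\,d\theta$ of an elementary function is left.

### 2.6 One hard or one soft photon, and convergence

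Let $Q_2\to\infty$ at fixed $Q_1$. Then

$$g=x_2^{-1}+x_2^{-2}+O(x_2^{-3}),\qquad h=-\tfrac12x_2^{-1}-x_2^{-2}+O(x_2^{-3}).$$

In $T_X$, multiply the terms in braces by $G_2G_3$ and average over $\omega_2$. Through order $x_2^{-2}$, the $\mathbf W$ term, the $U_1$ term and the rest give respectively

$$\begin{gathered}-\frac{G_1N_1}{x_2}-\frac{G_1\big[(4+\frac13t_1+\frac13d_1)N_1+3t_1^2+3t_1x_1\big]+\frac12N_{11}}{x_2^2},\\\frac{G_1N_1}{x_2}+\frac{G_1\big[(5+3t_1)N_1-d_1(2+5t_1+4t_1^2)-(2+t_1)(t_1-2x_1-4t_1x_1)\big]}{x_2^2},\qquad\frac{N_{11}}{2x_2^2}.\end{gathered}$$

They add up to $-(1+x_1/3)G_1N_1/x_2^2$.

Define $\mathcal N=\langle G_1^2N_1\rangle=-3f(Q_1^2)$ and $\mathcal P=\langle G_1^2(1+t_1)\rangle$. The contributions to $\mathcal T_{12}+\mathcal T_{21}$ are as follows.

| Terms | Coefficient of $x_2^{-1}$ | Coefficient of $x_2^{-2}$ |
|---|---|---|
| $R+Z$ | $-32\mathcal N$ | $-64\mathcal N$ |
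| $Y$ | $16\mathcal N+48\mathcal P$ | $16\mathcal N+96\mathcal P$ |
| $M$ | $16\mathcal N-48\mathcal P$ | $16\mathcal N-96\mathcal P$ |
| $X$ | $0$ | $32(1+x_1/3)\mathcal N$ |

The $x_2^{-1}$ terms cancel, as the Ward identity requires. What remains is

$$\kappa=-\frac{Q_1^2f(Q_1^2)}{6\,Q_2^4}+O(Q_2^{-6}). \tag{17}$$

We can now remove the regulator. At zero muon mass the integrand is linear in the traceless tensor $4p_\mu p_\nu-\delta_{\mu\nu}$, so its average vanishes. Subtracting this massless term has two effects.

- For $Q_2\gg Q_1\gtrsim1$, the remainder in Eq. (17) is $O(Q_1Q_2^{-6})$.
- For $Q_1\sim Q_2\sim\Lambda$ and $Q_3\gtrsim1$, the integrand is $O(\Lambda^{-1}Q_3^{-4})$. The region $Q_3\lesssim1$ is integrable, as in Sec. 2.2.

Up to logarithms, the shell $\Lambda<\max(Q_1,Q_2)<2\Lambda$ thus contributes $O(1/\Lambda)$ to Eq. (2). The integral converges absolutely, and dominated convergence removes the regulator.

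Next let $Q_2\to0$. The $Q_2^{-2}$ singularities, which are proportional to $g_2'$, cancel between $Y$ and $M$ and between $R$ and $Z$. At order $1/Q_2$ we use $\langle G_2\rangle\to-1/Q_2$ and $\langle G_2^2q_2\rangle\to-p/(2Q_2)$. This gives

$$\begin{aligned}Q_2(\mathcal T_{12}+\mathcal T_{21})\to\;&48(2+x_1)g_1'-48h_1'-96h_1''-64\langle N_1G_1^3\rangle\\&+32\big\langle4G_1^3[(1+t_1)N_1-\mathbf q_1^2]+G_1^2(3-3t_1-2\mathbf q_1^2)+\tfrac32G_1\big\rangle,\end{aligned}$$

where the second line comes from $X$. With $R_1=\sqrt{x_1^2-4x_1}$, the required averages are

$$\langle G_1\rangle=\frac12+\frac{R_1}{2x_1},\qquad\langle G_1^2\rangle=-\frac1{2x_1}-\frac1{2R_1},\qquad\langle G_1^3\rangle=-\frac1{R_1^3}.$$

The result is

$$\kappa\simeq\frac1{4Q_2}\Big[f(Q_1^2)+2\frac{d}{dQ_1^2}\big(Q_1^2f(Q_1^2)\big)\Big]. \tag{18}$$

The second term has an independent explanation. The soft photon shifts the muon mass by its Coulomb energy, $\delta m=\frac{\alpha}{2\pi}\int dQ_2^2\,D/Q_2$. Evaluating Eq. (1) at the mass $1-\delta m$ produces exactly this term.

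### 2.7 Two heavy photons

Let $K(s,s')$ be the integral of $\kappa$ against $Q_1^2/(Q_1^2+s)$ and $Q_2^2/(Q_2^2+s')$. This is the time-like kernel of class (6c2). We derive its leading term for $s,s'\gg1$ by the large-mass expansion [16].

The structure $p\phi\bar p$ is already of second order in $p$. A single soft muon line behaves at worst like $k/k^4$, which is integrable. The region where all lines are soft is suppressed by $1/(ss')$. We may therefore drop the muon mass and expand to second order in $p$, treating derivatives of $1/k_3^2$ as distributions.

The result is homogeneous of degree $-3$. We use positive variables $x_j=Q_j^2$ in this subsection, which reverses the sign in Eq. (5).

**Rainbow and seagull terms.** We now have $g=1/\max(y,x_2)$ and $h=-x_2g^2/2$. For any function $F(y)$, with the right-hand sides taken at $y=x_1$,

$$\langle FN_1\rangle=\frac{(x_1^3F')'}{2x_1},\qquad\langle F(1+t_1)\rangle=F+\tfrac12x_1F',$$

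$$\langle FN(k_1,k_1)\rangle=3F+3x_1F'+\tfrac12x_1^2F''.$$

For $x_1>x_2$ this gives $\langle T_R\rangle=-288x_2/x_1^4$ and $\langle T_Y\rangle=-32x_2/x_1^4$. Both vanish for $x_1<x_2$. The terms $T_M$ and $T_Z$ do not contribute.

The kinks at $y=x_2$ also produce terms supported on the diagonal. After symmetrization, such a term $H$ becomes $\delta(x_1-x_2)/x_2^2$ times $\int dx_1\sqrt{x_1}\,H(x_1,1)$. This coefficient is $72+48$ for the two terms of $T_R$, and $8$ for $T_Y$.

**Crossed term.** Set $x_2=1$ and $x_1=r<1$. Expand in the $t_j$ and use

$$\langle t_it_j\rangle=\tfrac14\,q_i\cdot q_j,\qquad\langle t_it_jt_kt_l\rangle=\tfrac1{24}\sum_{\rm pairings}(q_i\cdot q_j)(q_k\cdot q_l),$$

$$\langle x_3^{-1}\rangle=1,\qquad\langle x_3^{-2}\rangle=(1-r)^{-1},\qquad\langle x_3^{-3}\rangle=(1-r)^{-3}.$$

The seven terms in the braces of Eq. (6) contribute to $-\langle T_X\rangle/16$ as follows.

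| Term | Contribution |
|---|---|
| $G_1G_3$ | $\frac5{4r}-\frac5{12}$ |
| $G_2G_3$ | $-\frac1{2r}+\frac{31}{12}-\frac{3r}4$ |
| $G_1G_2$ | $\frac5{4r}-\frac76+\frac r4$ |
| $U_1$ | $-\frac5{2r}+\frac54-\frac r3$ |
| $U_2$ | $-\frac{31}{12r}+\frac32$ |
| $U_3$ | $-\frac5{3r}-\frac56+\frac{4r}3$ |
| $N_{12}-3t_3$ | $\frac{19}{4r}-\frac{17}{12}$ |
| Sum | $\frac32+\frac r2$ |

To find the diagonal term, note that $\langle F(q_2)/(k+q_2)^2\rangle$ is harmonic in $k$ on each side of the unit sphere. With $v=k^2-1$, the outer branch exceeds the inner one by

$$-v(1-v)F(-k/|k|)+O(v^3).$$

Using $k_3G_3^2=-\frac12\partial G_3$, the average of $-T_X/16$ over $q_2$ therefore has a non-smooth part $\theta(v)\Psi$, with $k=k_1$.

At $p=0$, the terms with a single $G_3$ contribute $-vN_{11}$ to $\Psi$. The radial and tangential derivatives in the terms with $G_3^2$ contribute $-vN_{11}$ and $+vN_{11}$. The part of $\Psi$ linear in $p$ vanishes at $x_1=1$. Expanding $\theta(x_1-1+2t_1)$ leaves

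$$2\langle t_1^2\Psi\rangle\,\delta'(x_1-1)=\tfrac12\,\delta(x_1-1).$$

The diagonal coefficient of $T_X$ is thus $-8$.

**Result.** The diagonal coefficients add up to $120$ for each labelling of the photons. With $Q_>$ and $Q_<$ the larger and smaller of $Q_1,Q_2$, we obtain

$$\kappa\simeq-\frac{Q_>^2+7Q_<^2}{4\,Q_>^8}+\frac54\,\frac{\delta(Q_1^2-Q_2^2)}{Q_1^4}. \tag{19}$$

The delta function represents a narrow ridge of the exact kernel along the diagonal, where the two photon momenta can nearly cancel. The fitted kernel of Ref. [5] has no such term.

Integrating Eq. (19) gives the leading power for every ratio $s'/s$:

$$K(s,s')\simeq\frac54\,\frac{\ln(s'/s)}{s'-s}-\frac{J(s'/s)}{4s}-\frac{J(s/s')}{4s'}, \tag{20}$$

$$J(\varrho)=\frac{\varrho+7}{\varrho^3}\Big[\frac{\pi^2}6-{\rm Li}_2(1-\varrho)+\varrho(\ln\varrho-1)\Big]+\frac{7(2\ln\varrho-1)}{4\varrho}.$$

In particular,

$$K(s,s)\simeq\frac1s\Big(\frac{49}8-\frac{2\pi^2}3\Big),\qquad K(s,s'\gg s)\simeq\frac1{s'}\Big(-\frac7{12}\ln\frac{s'}s+\frac{31}{72}\Big). \tag{21}$$

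### 2.8 Comparison with known results

Leaving one photon bare must give the photonic part of the NLO kernel, called $\lambda^{(4)}(x)$ in Ref. [5], with $x=1-u$:

$$\lambda^{(4)}(x)\,dx=2\,dQ_1^2\int_0^\infty\kappa\,dQ_2^2 .$$

We have not carried out this integral for general $x$. The following comparisons can be made analytically.

**Large virtuality.** As $x\to1$, the smooth part of Eq. (19), its ridge, and the region described by Eq. (17) give

$$\lambda^{(4)}(1)=2\Big(-\frac{11}6+\frac54-\frac1{18}\Big)=-\frac{23}{18}.$$

Here we used $\int Q^2f\,dQ^2=1/3$. This is the value found in Ref. [5].

**Small virtuality.** Eq. (18) and $\int f\,dQ^2=1/2$ give $\lambda^{(4)}(0)=1/2$. This agrees with the ratio of the terms linear in Euclidean time in the NLO and LO lattice kernels, Eqs. (14) and (11) of Ref. [9].

**The three-propagator term.** Expand $T_X$ in powers of $d_1,d_2,d_3$, with $\bar x=x_1+x_2$. The coefficient of $G_1G_2G_3$ is

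$$-16(3\bar x^2-7\bar x+3).$$

Its contribution to $\kappa$ at $x_2=0$ is $(3x_1^2-7x_1+3)/6$. Up to sign, this is the function $R_5$ that multiplies the dilogarithms in the exact NLO kernel [5].

**Three-loop expansions.** The fit of Ref. [5], matched to the expansions of Ref. [10], reads $Q_>^{-6}(c_1+c_2r+c_3r^2)$, with $r=Q_<^2/Q_>^2$ and

$$(c_1,c_2,c_3)=\frac{\big(1855-188\pi^2,\;988\pi^2-9765,\;24(435-44\pi^2)\big)}{4(32\pi^2-315)}.$$

The factor 24 is not shown in the copy of that paper available to us. It is fixed, independently of our calculation, by requiring the matching denominator $32\pi^2-315$ to cancel in the first sum below. It then cancels in the other two as well:

$$\sum_kc_k\Big(\frac1k+\frac1{k+1}\Big)=-\frac7{12},\qquad\sum_kc_k\Big(\frac1{(k+1)^2}-\frac1{k^2}\Big)=\frac{31}{72},$$

$$2\sum_kc_k\sum_{j>k}\frac1{j^2}=\frac{49}8-\frac{2\pi^2}3.$$

These sums are the fit's values for the three constants in Eq. (21), and all three agree.

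## 3 List of the NNLO classes and their kernels

We follow the classification of Ref. [5]. The functions $\Delta\alpha_{h,e,\mu}$ are evaluated at space-like momenta.

- **Class (6c).** The only subclass that was not known exactly is
$$a_\mu^{(6c2)}=\Big(\frac\alpha\pi\Big)^2\iint dQ_1^2\,dQ_2^2\;\kappa\;\Delta\alpha_h(-Q_1^2)\,\Delta\alpha_h(-Q_2^2).$$
With Eq. (5), the whole class is exact. The subclass is of order $10^{-12}$ [5], so no phenomenologically relevant shift of $a_\mu$ is expected.

- **Class (6b).** The diagrams with the hadronic and electron insertions on different lines give
$$2\Big(\frac\alpha\pi\Big)^2\iint dQ_1^2\,dQ_2^2\;\kappa\;\Delta\alpha_h(-Q_1^2)\,\Delta\alpha_e(-Q_2^2),$$
with the full dependence on $m_e$. In the other diagrams only one of the photons attached to the muon is dressed, so $f$ and $\lambda^{(4)}$ suffice. When the hadronic insertion lies inside the electron loop, the dressing follows from the Cottingham-like formula of Ref. [17]. No fitted kernel is needed for this class.

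- **Class (6a).** Its diagrams with muon vacuum polarization loops follow in the same way, with $\Delta\alpha_e$ replaced by $\Delta\alpha_\mu$.

- **Higher orders.** Expanding $D=\alpha(-Q^2)/\alpha$ in Eq. (2) gives the two-line diagrams with any number of insertions.

- **Not covered.** The part of class (6a) with three photons attached to the muon, and the light-by-light class (6bll), still rely on the approximate kernels of Ref. [5].

## References

[1] H. Czyż, P. Masjuan and G. Venanzoni (eds.), arXiv:1507.05768, Sec. 2.10.

[2] C. M. Carloni Calame, M. Passera, L. Trentadue and G. Venanzoni, Phys. Lett. B **746** (2015) 325.

[3] G. Abbiendi *et al.*, Eur. Phys. J. C **77** (2017) 139.

[4] B. E. Lautrup, A. Peterman and E. de Rafael, Phys. Rept. **3** (1972) 193.

[5] E. Balzani, S. Laporta and M. Passera, Phys. Lett. B **834** (2022) 137462 [arXiv:2112.05704].

[6] A. V. Nesterenko, J. Phys. G **49** (2022) 055001; arXiv:2611.20143.

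[7] R. Barbieri and E. Remiddi, Nucl. Phys. B **90** (1975) 233.

[8] A. Beltran, A. Conigli, S. Kuberski, H. B. Meyer, K. Ottnad and H. Wittig, arXiv:2603.06806.

[9] A. Beltran and H. Wittig, arXiv:2612.05924.

[10] A. Kurz, T. Liu, P. Marquard and M. Steinhauser, Phys. Lett. B **734** (2014) 144.

[11] T. Kinoshita and M. Nio, Phys. Rev. D **73** (2006) 013003 [hep-ph/0507249].

[12] C. M. Sommerfield, Ann. Phys. **5** (1958) 26.

[13] R. P. Feynman and M. Gell-Mann, Phys. Rev. **109** (1958) 193; A. G. Morgan, Phys. Lett. B **351** (1995) 249.

[14] G. V. Dunne, hep-th/0311167.

[15] M. J. Levine and R. Roskies, Phys. Rev. D **9** (1974) 421; M. Knecht and A. Nyffeler, Phys. Rev. D **65** (2002) 073034; F. Jegerlehner and A. Nyffeler, Phys. Rept. **477** (2009) 1.

[16] V. A. Smirnov, Springer Tracts Mod. Phys. **250** (2012) 1.

[17] V. Biloshytskyi *et al.*, arXiv:2209.02149.
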